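\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\bp}{\mathbf p}
\newcommand{\hh}{\mathsf h}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathcal H^s_\infty}

\begin{document}

\title[Fast Lyapunov spectra for arbitrary branches]{On fast Lyapunov spectra for interval maps with arbitrarily arranged branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

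\begin{abstract}
We determine the fast Lyapunov spectrum of interval maps with countably many full branches, with no assumption on the positions of the branches or on the decay of their lengths. The answer is a variational formula over measures with independent digits, valid for every scaling function. We also obtain sharp explicit bounds, and a necessary and sufficient geometric condition for the formula that Fang, Moreira, Wang and Zhang proved for Markov-R\'enyi maps. Under this condition we compute the joint spectrum of the lower and upper exponents. Without it the spectrum need not be constant. For exponential scaling functions and polynomially decaying branches, we characterize all the functions that occur.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
When an interval map $T$ has infinitely many full branches, $\log|(T^n)'(x)|$ may grow faster than linearly in $n$. The classical Lyapunov spectrum (see \cite{PW,Io}) does not distinguish between such points. To separate them, one fixes a \emph{scaling function}, that is, a function $\psi:\N\to\mathbb R_{>0}$ with $\psi(n)/n\to\infty$. The lower and upper \emph{fast Lyapunov exponents} are
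\[
\underline\lambda_\psi(x)=\liminf_{n\to\infty}\frac{\log|(T^n)'(x)|}{\psi(n)},\qquad
\overline\lambda_\psi(x)=\limsup_{n\to\infty}\frac{\log|(T^n)'(x)|}{\psi(n)}.
\]
For $0\le\alpha\le\alpha'\le\infty$, put
\[
\underline J_\psi(\alpha)=\{\underline\lambda_\psi=\alpha\},\qquad
\overline J_\psi(\alpha)=\{\overline\lambda_\psi=\alpha\},\qquad
J_\psi(\alpha,\alpha')=\underline J_\psi(\alpha)\cap\overline J_\psi(\alpha').
\]
The \emph{fast Lyapunov spectrum} $F_\psi(\alpha)$ is the Hausdorff dimension of $J_\psi(\alpha)=J_\psi(\alpha,\alpha)$. The dimensions of $\underline J_\psi(\alpha)$ and $\overline J_\psi(\alpha)$ are denoted by $\underline F_\psi(\alpha)$ and $\overline F_\psi(\alpha)$.

For the Gauss map, these spectra were found by Fan, Liao, Wang and Wu \cite{FLWW09,FLWW13}, Liao and Rams \cite{LR16}, and Fang, Shang and Wu \cite{FSW}, following work of \L uczak \cite{Lu}. The most general result known to us is due to Fang, Moreira, Wang and Zhang \cite{FMWZ}. Their \emph{Markov-R\'enyi maps} have full $C^1$ branches on intervals $I_1,I_2,\dots$, are weakly expanding, and satisfy two structural hypotheses:
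\begin{itemize}
\item[(O)] $I_n$ and $I_{n+1}$ have a common endpoint for every $n$;
\item[(P)] $K^{-1}n^\gamma\le|T'|\le Kn^\gamma$ on $I_n$, for some constants $K,\gamma>1$.
\end{itemize}
Write
\[
b_\psi=\liminf_{n\to\infty}\psi(n)^{1/n},\qquad B_\psi=\limsup_{n\to\infty}\psi(n)^{1/n},\qquad \beta_\psi=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)}.
\]

\begin{theorem}[{\cite[Theorems A and B]{FMWZ}}]\label{t:known}
Let $T$ be a Markov-R\'enyi map. If $\psi$ is asymptotic to a nondecreasing function, then
\[
F_\psi(\alpha)=\frac1{(\gamma-1)\beta_\psi+1}\qquad(0<\alpha<\infty).
\]
Otherwise these level sets are empty. For every $\psi$ and $0<\alpha\le\infty$,
\[
F_\psi(\infty)=\underline F_\psi(\alpha)=\frac1{(\gamma-1)B_\psi+1},\qquad \overline F_\psi(\alpha)=\frac1{(\gamma-1)b_\psi+1}.
\]
\end{theorem}

Ordering hypotheses like (O) also appear in related work \cite{JR,LR22}, and they matter. Jordan and Rams \cite[Theorem 1.5]{JR} showed that gaps between the branches can raise the dimension of sets with rapidly increasing digits to $1/\gamma$. In \cite{FMWZ}, two examples with lower bounds show that Theorem \ref{t:known} fails without (O). Nor can one appeal to Bowen's formula, which fails for non-autonomous systems with rapidly growing alphabets \cite{RU}. We address three questions.
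\begin{itemize}
\item[(Q1)] What is the spectrum when both (O) and (P) are dropped?
\item[(Q2)] For exactly which maps is the formula for $F_\psi$ in Theorem \ref{t:known} correct?
\item[(Q3)] What can the spectrum look like for other maps?
\end{itemize}

\subsection{Full-branch maps}

\begin{definition}\label{d:map}
Let $\{I_i\}_{i\in\N}$ be disjoint nonempty open subintervals of $[0,1]$. A map $T:\bigcup_iI_i\to[0,1]$ is a \emph{full-branch map} if
\begin{itemize}
\item[(1)] each $T|_{I_i}$ extends to a $C^1$ diffeomorphism of $\overline I_i$ onto $[0,1]$;
\item[(2)] $\log|T'(x)|\sim\log(1/|I_i|)$ as $i\to\infty$, uniformly in $x\in I_i$.
\end{itemize}
\end{definition}

Condition (2) follows from (P). It also holds whenever the individual branches have uniformly bounded distortion. No expansion is assumed, and the intervals may have any lengths and positions. All level sets are taken inside the set $\Lambda$ of points whose orbit stays in $\bigcup_iI_i$.

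The \emph{level} of the digit $i$ is $\ell_i=\lceil\log(1/|I_i|)\rceil$. Let $A_u=\{i:\ell_i=u\}$ and
\[
\theta=\inf\Big\{s:\sum_i|I_i|^s<\infty\Big\}=\limsup_{u\to\infty}\frac{\log\#A_u}u .
\]
Let $\cont$ denote Hausdorff content. The clustering of the short branches is measured by the nondecreasing function
\[
\hh(s)=\liminf_{u\to\infty}\frac{-\log\cont(X_u)}u\quad(0\le s\le1),\qquad\text{where } X_u=\bigcup_{\ell_i\ge u}I_i .
\]
Put $s_\infty=\sup\{s\in[0,\theta]:\hh(s)=0\}$.

We call $T$ \emph{regular of order $\gamma>1$} if the intervals can be labelled so that
\begin{equation}\label{e:reg}
\log(1/|I_n|)\sim\gamma\log n .
\end{equation}
Then $\theta=1/\gamma$. For a regular map we fix such a labelling, write $z_k=\gamma k\log2$, and let $Q_k$ be the uniform probability vector on $D_k=\{n:2^{k-1}\le n<2^k\}$.

\subsection{Statement of main results}
For a probability vector $p$ on $\N$ and an interval $U\subset[0,1]$, write $p(U)=\sum_{I_i\subset U}p(i)$. For $0\le s\le1$, the \emph{gain} and the \emph{cost} of $p$ are
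\[
G_s(p)=\inf_{p(i)>0}\Big\{\log\frac1{p(i)}-s\ell_i\Big\},\qquad C_s(p)=\log\sup_U\frac{p(U)}{|U|^s}\ge0 .
\]
The gain compares the masses of the branches with their lengths. The cost records their positions.

Let $\bp=(p_n)$ be a sequence of finitely supported probability vectors. Let $\ell(p_n)$ be the smallest level in the support of $p_n$, and put $L_n=\sum_{k\le n}\ell(p_k)$. Define $M_n$ in the same way from the largest levels. \emph{We always require $L_n/n\to\infty$.} Let $E(\bp)$ be the set of points whose $n$-th digit lies in the support of $p_n$ for all $n$. Finally, put $P_n(s)=\sum_{k\le n}G_s(p_k)$ and
\[
d(\bp)=\sup\big\{s\in[0,1]:C_s(p_{n+1})\le P_n(s)\text{ for all large }n\big\}.
\]
Thus the gain accumulated so far must pay for the next digit. Our first theorem answers (Q1). We set $\sup\emptyset=\dimH\emptyset=0$.

\begin{thmx}[The variational formula]\label{t:A}
Let $T$ be a full-branch map and $\psi$ a scaling function.
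\begin{itemize}
\item[(i)] $F_\psi(0)=\underline F_\psi(0)=\overline F_\psi(0)=\dimH\Lambda$.
\item[(ii)] For $0<\alpha<\infty$, \ $F_\psi(\alpha)=\sup\{d(\bp):L_n\sim M_n\sim\alpha\psi(n)\}$.
\item[(iii)] $F_\psi(\infty)=\sup\{d(\bp):L_n/\psi(n)\to\infty\}$.
\item[(iv)] More generally, the formula
\begin{equation}\label{e:var}
\dimH J=\sup\{d(\bp):E(\bp)\subset J\}
\end{equation}
holds for $J=\overline J_\psi(\alpha)$ and $J=\{\underline\lambda_\psi\ge\alpha\}$ with $0<\alpha\le\infty$, and for $J=J_\psi(\alpha,\alpha')$ with $0<\alpha'<\infty$. It holds for $J=\underline J_\psi(\alpha)$ with $\alpha>0$, and for $J=J_\psi(\alpha,\infty)$, provided that $\dimH J>s_\infty$ or $s_\infty=0$.
\end{itemize}
\end{thmx}

In particular, $F_\psi(\alpha)$ depends only on the intervals $I_i$ when $\alpha>0$. Parts (i)--(iii) determine $F_\psi$ with no exceptions. We do not settle whether the proviso at the end of (iv) can be removed.

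The next theorem gives explicit bounds. For $\rho\ge1$, let
\[
\beta_\psi(\rho)=\limsup_{n\to\infty}\ \sup_{k\ge1}\Big(\frac{\psi(n+k)}{\rho\,\psi(n)}\Big)^{1/k}.
\]
Then $\beta_\psi(1)=\beta_\psi$ and $1\le b_\psi\le B_\psi\le\beta_\psi(\rho)$. We attach a \emph{growth exponent} $\beta$ to each level set $J$ as follows:
\begin{equation}\label{e:table}
\beta=\begin{cases}
b_\psi,&J=\overline J_\psi(\alpha)\text{ or }J_\psi(0,\alpha),\quad 0<\alpha\le\infty;\\
B_\psi,&J=\underline J_\psi(\alpha)\text{ or }J_\psi(\alpha,\infty),\quad 0<\alpha\le\infty;\\
\beta_\psi(\alpha'/\alpha),&J=J_\psi(\alpha,\alpha'),\quad 0<\alpha\le\alpha'<\infty.
\end{cases}
\end{equation}
For a nondecreasing function $g$ with $g(0)=0$, put
\[
\Phi_g(\beta)=\sup\{s\in[0,\theta]:(\beta-1)g(s)\le\theta-s\},
\]
with $\infty\cdot0=0$. So $\Phi_g(1)=\theta$ and $\Phi_\hh(\infty)=s_\infty$. If $\theta=1/\gamma$ and $g(s)=(1-\theta)s$, then $\Phi_g(\beta)=1/((\gamma-1)\beta+1)$. For a regular map, put $\cc(s)=\limsup_kC_s(Q_k)/z_k$.

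\begin{thmx}[Explicit bounds]\label{t:B}
Let $T$ be a full-branch map, and let $J$ and $\beta$ be as in \eqref{e:table}.
\begin{itemize}
\item[(i)] $\dimH J\le\Phi_\hh(\beta)$. This is sharp for every $T$: for each $1\le\beta<\infty$, $\Phi_\hh(\beta)$ is the supremum of $F_\psi(1)$ over the nondecreasing scaling functions with $\beta_\psi=\beta$.
\item[(ii)] Let $T$ be regular of order $\gamma$. Then $J$ is nonempty in the first two cases of \eqref{e:table}. In the third case it is nonempty if and only if
\begin{equation}\label{e:compat}
\limsup_{n\to\infty}\ \sup_{m\ge n}\frac{\psi(n)}{\psi(m)}\le\frac{\alpha'}\alpha .
\end{equation}
If $J\ne\emptyset$ and $\beta<\infty$, then
\[
\dimH J\ge\Phi_\cc(\beta)\ge\frac1{(\gamma-1)\beta+1}.
\]
\end{itemize}
\end{thmx}

The last two theorems answer (Q2) and (Q3).

\begin{thmx}[The exact range of the Gauss-type formula]\label{t:C}
For a full-branch map $T$ and $\gamma>1$, the following are equivalent.
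\begin{itemize}
\item[(a)] $F_\psi(1)=1/((\gamma-1)\beta_\psi+1)$ for every nondecreasing scaling function $\psi$.
\item[(b)] The intervals can be labelled so that \eqref{e:reg} holds and, as $N\to\infty$, the set $\bigcup_{N\le n<2N}I_n$ can be covered by $N^{o(1)}$ intervals of length $N^{1-\gamma}$.
\end{itemize}
When they hold, every nonempty set $J$ in \eqref{e:table} has dimension $1/((\gamma-1)\beta+1)$.
\end{thmx}

\begin{thmx}[The possible spectra]\label{t:D}
\mbox{}
\begin{itemize}
\item[(i)] For every full-branch map and every $\psi$, the function $F_\psi$ is upper semicontinuous on $(0,\infty)$.
\item[(ii)] Let $\beta,\gamma>1$ and $\psi(n)=\beta^n$. A function $F$ on $(0,\infty)$ is the fast Lyapunov spectrum of a regular map of order $\gamma$ if and only if it is upper semicontinuous and
\[
F(\beta\alpha)=F(\alpha),\qquad \frac1{(\gamma-1)\beta+1}\le F(\alpha)\le\frac1\gamma\qquad\text{for all }\alpha .
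\]
The map can be chosen piecewise affine and satisfying {\rm(P)}, with its intervals ordered from right to left.
\end{itemize}
\end{thmx}

Markov-R\'enyi maps satisfy (b), so Theorems \ref{t:B} and \ref{t:C} contain Theorem \ref{t:known}. Theorem \ref{t:D} shows that no formula depending only on $T$ and $\beta_\psi$ can replace Theorem \ref{t:A}(ii), even under (P).

We have not found the dimension of $J_\psi(\alpha,\alpha')$ with $0<\alpha<\alpha'<\infty$ in the literature, even for the Gauss map. A different joint spectrum is treated in \cite{CF}.

\begin{example}
Take the Gauss map and $\psi(n)=4^{\lfloor n/2\rfloor}$. Then $\beta_\psi(\rho)=\max\{4/\rho,2\}$, so
\[
\dimH J_\psi(\alpha,\rho\alpha)=\min\Big\{\frac\rho{\rho+4},\frac13\Big\}\qquad(0<\alpha<\infty,\ 1\le\rho<\infty).
\]
\end{example}

\begin{example}
We can evaluate the two examples at the end of \cite[Section 1.3]{FMWZ} exactly.

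In the first, the block $D_k$ consists of the intervals removed at stage $k$ of the middle-third construction. Here $\theta=\log2/\log3$ and $Q_k(U)=O(|U|^\theta)$. By Theorem \ref{t:B} and Remark \ref{r:bounded}, every nonempty set in \eqref{e:table} has dimension $\theta$.

In the second, $D_k$ consists of the intervals that remain at stage $k-1$ of the middle-third construction in $[2\cdot3^{-k},3^{1-k}]$. Here $\theta=\log2/(2\log3)$ and $z_k=2k\log3$. The blocks from $D_k$ onwards lie in $[0,3^{1-k}]$, so $\hh(s)\ge s/2$. For $s\le2\theta$ we have $Q_k(U)=O((3^k|U|)^s)$, so $\cc(s)\le s/2$. Hence every nonempty set in \eqref{e:table} has dimension $\log2/((\beta+1)\log3)$. For $\beta=2$ this is the lower bound stated in \cite{FMWZ}.
\end{example}

The main step is the upper bound in Theorem \ref{t:A}. We follow a Frostman measure along one typical orbit and turn its conditional laws into a sequence $\bp$. Section \ref{s:prelim} contains the basic dimension estimates. Theorems \ref{t:A}--\ref{t:D} are proved in Sections \ref{s:A}--\ref{s:D}, in that order.

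\section{Symbolic codings and dimension estimates}\label{s:prelim}

The letter $K$ denotes a positive constant that may change from line to line. We use Frostman's lemma in the following form \cite[Theorem 8.8]{Ma}. A Borel set $X\subset[0,1]$ with $\cont(X)>0$ carries a probability measure $\mu$ such that $\mu(U)\le K|U|^s/\cont(X)$ for all intervals $U$, where $K$ is absolute.

\subsection{Codings and cylinders}
Let $f_i:[0,1]\to\overline I_i$ be the inverse branches. For a word $w=i_1\cdots i_n$, put
\[
f_w=f_{i_1}\circ\dots\circ f_{i_n},\qquad I_w=f_w((0,1)),\qquad S_w=\ell_{i_1}+\dots+\ell_{i_n}.
\]
The digits $a_n=a_n(x)$ of $x\in\Lambda$ are defined by $T^{n-1}x\in I_{a_n}$, and $S_n(x)=S_{a_1\cdots a_n}$. By Definition \ref{d:map}, for each $\eps>0$ there is $K_\eps$ such that
\begin{equation}\label{e:dist}
\big|\log|f_w'(y)|+S_w\big|\le\eps S_w+K_\eps n\qquad(w\in\N^n,\ y\in[0,1]).
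\end{equation}
Hence $\underline\lambda_\psi(x)$ and $\overline\lambda_\psi(x)$ are the lower and upper limits of $S_n(x)/\psi(n)$. Put
\[
\Lambda_\infty=\{x\in\Lambda:\limsup_n S_n(x)/n=\infty\}.
\]

Every sequence $(a_n)$ with $\limsup S_{a_1\cdots a_n}/n=\infty$ codes exactly one point of $\Lambda$. Indeed, its closed cylinders shrink to a point by \eqref{e:dist}. If the orbit of this point under the extended branches met $\{0,1\}$, it would stay there. From then on at most two digits could occur, whereas $(a_n)$ is unbounded.

Note also that at most $e^u$ digits have level at most $u$.

\subsection{Measures with independent digits}
For $s'<s$ we have $G_{s'}(p)\ge G_s(p)+(s-s')\ell(p)$ and $C_{s'}(p)\le C_s(p)$. So the inequality defining $d(\bp)$ holds for all $s<d(\bp)$, and
\begin{equation}\label{e:slack}
C_s(p_{n+1})\le P_n(s)+o(L_n)\quad\Longrightarrow\quad d(\bp)\ge s .
\end{equation}
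The next estimate replaces the lower bounds in \cite[Lemma 3.2]{FLWW09} and \cite[Proposition 2.3]{FMWZ}.

\begin{proposition}\label{p:lower}
$\dimH E(\bp)\ge d(\bp)$.
\end{proposition}

\begin{proof}
Let $0<s'<s<d(\bp)$. Let $\mu$ be the measure on $E(\bp)$ under which the digits are independent with laws $p_n$. For $w\in\N^n$ we have $\mu(I_w)\le e^{-sS_w-P_n(s)}$, and therefore
\[
\mu(I_w)\,e^{C_s(p_{n+1})}\le Ke^{-sS_w}.
\]

Let $U\subsetneq(0,1)$ be an open interval. Each point of $E(\bp)\cap U$ lies in a maximal cylinder $I_{wi}\subset U$. Its parent $I_w$ contains an endpoint of $U$, so there are at most two such words $w$ of each length $n\ge0$. Fix one, and put $V=f_w^{-1}(U\cap I_w)$. Choose $\eps$ with $\eta=s-s'(1+\eps)>0$. By \eqref{e:dist}, the cylinders $I_{wi}\subset U$ have total mass
\[
\mu(I_w)\,p_{n+1}(V)\le Ke^{-sS_w}|V|^{s'}\le Ke^{-\eta L_n+K_\eps n}|U|^{s'} .
\]
Since $L_n/n\to\infty$, summing over $n$ gives $\mu(U)\le K|U|^{s'}$. The mass distribution principle finishes the proof.
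\end{proof}

\begin{lemma}\label{l:slow}
Given $\psi$, there are levels $v_n\to\infty$ with $v_n=o(n)$ and $\sum_{k\le n}v_k=o(\psi(n))$ such that the uniform vectors $q_n$ on $A_{v_n}$ satisfy
\[
G_s(q_n)=(\theta-s+o(1))v_n,\qquad C_s(q_n)\le v_n .
\]
The sequence $\mathbf q=(q_n)$ has $d(\mathbf q)\ge\theta$.
\end{lemma}

\begin{proof}
Take increasing levels $u$ along which $u^{-1}\log\#A_u\to\theta$. Repeat each of them so often that the resulting nondecreasing sequence satisfies $v_n^2\le\min\{n,\psi(n)/n\}$ for large $n$. The formula for the gain is immediate. The cost is at most $v_n$ because $q_n(U)>0$ forces $|U|\ge e^{-v_n}$. The last assertion follows from \eqref{e:slack}.
\end{proof}

\subsection{Points with large jumps}
For $1\le\beta\le\infty$, let $\Gamma(\beta)$ be the set of $x\in\Lambda$ such that, for all $\beta'<\beta$ and all $R>0$,
\begin{equation}\label{e:jump}
S_{n+1}(x)>\max\{\beta'S_n(x),Rn\}\quad\text{for infinitely many }n .
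\end{equation}
Thus $\Gamma(\beta)\subset\Gamma(1)=\Lambda_\infty$. The following covering argument adapts those of \cite{Lu,FLWW13}, with Hausdorff content in place of diameter.

\begin{proposition}\label{p:upper}
$\dimH\Gamma(\beta)\le\Phi_\hh(\beta)$. In particular, $\dimH\Lambda_\infty\le\theta$.
\end{proposition}

\begin{proof}
We use the fact that $\sum_n\cont(Z_n)<\infty$ implies $\dimH(\limsup Z_n)\le s$.

First let $s>\theta$, and choose $\eps$ with $s(1-2\eps)>\theta$. By \eqref{e:dist},
\[
\sum_{w\in\N^n,\ S_w\ge Rn}|I_w|^s\le\Big(e^{s(K_\eps-\eps R)}\sum_ie^{-s(1-2\eps)\ell_i}\Big)^n .
\]
This is at most $2^{-n}$ if $R$ is large. Hence $\dimH\Lambda_\infty\le\theta$.

Now let $\Phi_\hh(\beta)<s\le\theta$, so that $(\beta-1)\hh(s)>\theta-s\ge0$. Choose $1<\beta'<\beta$, $0<\eta<\hh(s)$ and $\eps>0$ with
\[
t=(1-\eps)(s+(\beta'-1)\eta)>\theta .
\]
Then $\cont(X_u)\le Ke^{-\eta u}$ for all real $u\ge0$. Suppose that the inequality in \eqref{e:jump} holds at $n$, and let $w=a_1\cdots a_n$. The level of $a_{n+1}$ exceeds both $(\beta'-1)S_w$ and $(1-1/\beta')Rn$. So $x\in f_w(X_{u(w)})$, where
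\[
u(w)=(1-\eps)(\beta'-1)S_w+\eps(1-1/\beta')Rn .
\]
By \eqref{e:dist},
\[
\sum_{w\in\N^n}\cont\big(f_w(X_{u(w)})\big)\le K\Big(e^{K_\eps-\eta\eps(1-1/\beta')R}\sum_ie^{-t\ell_i}\Big)^n .
\]
For large $R$ this is at most $K2^{-n}$. Hence $\dimH\Gamma(\beta)\le s$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Case $\alpha=0$}
The set $E(\mathbf q)$ of Lemma \ref{l:slow} lies in $J_\psi(0)$, so $F_\psi(0)\ge\theta$ by Proposition \ref{p:lower}. The set $\Lambda\setminus J_\psi(0)$ lies in $\Lambda_\infty$, so it has dimension at most $\theta$. Hence $F_\psi(0)=\dimH\Lambda$. Since $J_\psi(0)$ is contained in both $\underline J_\psi(0)$ and $\overline J_\psi(0)$, this proves (i).

\subsection{The remaining cases}
Parts (ii) and (iii) are instances of \eqref{e:var}. The inequality $\ge$ in \eqref{e:var} is Proposition \ref{p:lower}. For the converse we need an elementary fact.

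\begin{lemma}\label{l:rank}
Let $\nu$ be a probability vector, $A$ a subset of its support, and $\phi:A\to\mathbb R$. For $a\in A$, put $r(a)=\nu\{i\in A:\phi(i)\ge\phi(a)\}$. Then
\[
\nu\{a\in A:r(a)\le y\}\le y\quad\text{for all }y>0,\qquad\text{and}\qquad\sum_{a\in A}\nu(a)\,r(a)^{-1/2}\le2 .
\]
\end{lemma}

\begin{proof}
A finite subset of $\{r\le y\}$ has mass at most $r(a)\le y$, where $a$ minimizes $\phi$ on that subset. This gives the first bound. The sum is then at most $\int_0^\infty\min\{1,y^{-2}\}\,dy=2$.
\end{proof}

Each set $J$ in (iv) is a Borel subset of $\Lambda_\infty$. We may assume $\dimH J>0$. Then $J$ is of one of three types.
\begin{itemize}
\item[(I)] $\overline\lambda_\psi<\infty$ on $J$. Here we put $\delta_n=\psi_*(n)/n^2$, where $\psi_*(n)=\min_{m\ge n}\psi(m)$.
\item[(II)] $J=\overline J_\psi(\infty)$ or $J=\{\underline\lambda_\psi\ge\alpha\}$. Here we put $\delta_n=\infty$.
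\item[(III)] $\dimH J>s_\infty$. Again we put $\delta_n=\infty$.
\end{itemize}
Fix $0<s<t<\dimH J$, with $t>s_\infty$ in type (III). Note that $s<\theta$. Let $\mu$ be a probability measure on $J$ with $\mu(U)\le K|U|^t$ for all intervals $U$. We construct $\bp$ with $E(\bp)\subset J$ and $d(\bp)\ge s$.

\medskip\noindent\textbf{Step 1: a typical point.}
Let $x$ be distributed according to $\mu$. Write $u_n=\ell_{a_n}$, $S_n=S_n(x)$ and $w=a_1\cdots a_{n-1}$. The conditional law of $a_n$ given the earlier digits is
\[
\nu_n(i)=\mu(I_{wi})/\mu(I_w).
\]
For $i$ in the support of $\nu_n$, put
\[
g_n(i)=\log\frac1{\nu_n(i)}-s\ell_i,\qquad\tau_n(i)=\frac{-\log\mu(I_{wi})}{S_{n-1}+\ell_i}\ge0 .
\]
Define two subsets of this support, both containing $a_n$:
\begin{align*}
V_n&=\{i:\ell_i=u_n,\ \nu_n(i)\le\nu_n(a_n)\},\\
V_n'&=\{i:\ell_i\ge u_n,\ \lfloor n^2\tau_n(i)\rfloor=\lfloor n^2\tau_n(a_n)\rfloor,\ \lfloor\ell_i/\delta_n\rfloor=\lfloor u_n/\delta_n\rfloor\}.
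\end{align*}

Apply Lemma \ref{l:rank} with $\phi=-\nu_n$ on each level. It shows that the conditional expectation of $u_n^{-2}\nu_n(V_n)^{-1/2}$, given the earlier digits, is at most $2\sum_uu^{-2}<4$. So the product of the first $n$ of these variables has expectation at most $4^n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:V}
\sum_{k\le n}\log\frac1{\nu_k(V_k)}\le4\sum_{k\le n}\log u_k+O(n).
\end{equation}

Next, $\sum_ie^{-2\ell_i}\le\sum_{u\ge1}e^{-u}<1$. The event $\tau_n(a_n)>2$ has probability at most the $n$-th power of this sum. So almost surely $\tau_n(a_n)\le2$ for large $n$. We also have $u_n/\delta_n\le n^3$ for large $n$. This is trivial if $\delta_n=\infty$. In type (I) it holds because $S_n$ is increasing and is $O(\psi(n))$, so that $S_n=O(\psi_*(n))$.

Under these two bounds, the pair of integer parts in the definition of $V_n'$ takes $O(n^5)$ values. Apply Lemma \ref{l:rank} with $\phi(i)=\ell_i$ to each of the corresponding sets of digits. The probability that both bounds hold and $\nu_n(V_n')\le n^{-7}$ is then $O(n^{-2})$. Hence, almost surely,
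\begin{equation}\label{e:Vprime}
\nu_n(V_n')>n^{-7}\quad\text{for large }n .
\end{equation}

Call the step $n$ \emph{long} if $u_n>nS_{n-1}$, and \emph{short} otherwise. In type (III), Proposition \ref{p:upper} gives $\dimH\Gamma(\infty)\le s_\infty<t$, so $\mu(\Gamma(\infty))=0$. A point outside $\Gamma(\infty)$ has only finitely many long steps.

From now on, fix one point $x\in J$ with all these almost sure properties.

\medskip\noindent\textbf{Step 2: the sequence $\bp$.}
Let $W_n=V_n$ at short steps and $W_n=V_n'$ at long steps, and put $e_n=-\log\nu_n(W_n)\ge0$. Take $v_n$ and $q_n$ from Lemma \ref{l:slow}.
\begin{itemize}
\item If $u_n\ge v_n$, choose a finite subset of $W_n$ that contains $a_n$ and carries at least half of its $\nu_n$-mass. Let $p_n$ be the normalized restriction of $\nu_n$ to this subset.
\item If $u_n<v_n$, let $p_n=q_n$. For large $n$ such a step is short, since $v_n=o(n)$.
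\end{itemize}
Then $\ell(p_n)=\max\{u_n,v_n\}$. Hence $L_n\ge S_n$ and $L_n/n\to\infty$.

Let $y\in E(\bp)$. The level of $a_n(y)$ is at least $u_n$, which gives $y\in J$ in type (II). This level is at most $u_n+v_n$ at short steps and at most $u_n+v_n+\delta_n$ at long steps. In type (I), we have $\sum_{k\le n}\delta_k=o(\psi_*(n))$, because $\psi_*$ increases to infinity. In type (III), there are finitely many long steps. In both types $S_n(y)=S_n+o(\psi(n))$, so $y\in J$. Thus $E(\bp)\subset J$.

\medskip\noindent\textbf{Step 3: the losses are negligible.}
We claim that
\begin{equation}\label{e:loss}
\sum_{k\le n}e_k=o(L_{n-1}).
\end{equation}
For every $\eps>0$ we have $\log u\le\eps u+\log(1/\eps)$. Hence $\sum_{k<n}\log u_k=o(L_{n-1})$. If the step $n$ is short, then also $\log u_n\le\log(nS_{n-1})=o(L_{n-1})$. To bound the contribution of the short steps, use \eqref{e:V} at $n$ if the step $n$ is short, and at $n-1$ otherwise.

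At a long step $k$ with $k$ large, \eqref{e:Vprime} gives $e_k\le7\log k\le7\log u_k$. Use the first bound for $k=n$ and the second for $k<n$. This proves \eqref{e:loss}.

\medskip\noindent\textbf{Step 4: the cost.}
For an interval $U\subset[0,1]$,
\[
\nu_n(U)\le\frac{\mu(f_w(U))}{\mu(I_w)}\le\frac{K|f_w(U)|^s}{\mu(I_w)} .
\]
Moreover $\sum_{k<n}g_k(a_k)=-\log\mu(I_w)-sS_{n-1}$. So \eqref{e:dist} gives
\[
C_s(\nu_n)\le\sum_{k<n}g_k(a_k)+o(L_{n-1}).
\]
If $u_n\ge v_n$, then $C_s(p_n)\le C_s(\nu_n)+e_n+\log2$. Otherwise $C_s(p_n)\le v_n\le C_s(\nu_n)+o(n)$. In both cases, by \eqref{e:loss},
\begin{equation}\label{e:cost}
C_s(p_n)\le\sum_{k<n}g_k(a_k)+o(L_{n-1}).
\end{equation}

\medskip\noindent\textbf{Step 5: the gain.}
We show that, as $n\to\infty$,
\begin{equation}\label{e:gain}
G_s(p_n)\ge g_n(a_n)-e_n-\frac{S_n}{n^2}-o(\ell(p_n)).
\end{equation}

Suppose first that $u_n\ge v_n$. Then $G_s(p_n)\ge\inf_{W_n}g_n-e_n-\log2$. At a short step, $g_n\ge g_n(a_n)$ on $W_n$ by the definition of $V_n$. At a long step we have $S_n>n(n-1)$, so \eqref{e:dist} and the choice of $\mu$ give $\tau_n(a_n)\ge t-o(1)$. Every $i\in V_n'$ then satisfies $\tau_n(i)>\tau_n(a_n)-n^{-2}>s$ and $\ell_i\ge u_n$. Consequently,
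\begin{align*}
g_n(i)-g_n(a_n)&=(\tau_n(i)-s)(S_{n-1}+\ell_i)-(\tau_n(a_n)-s)S_n\\
&\ge(\tau_n(i)-\tau_n(a_n))S_n\ge-S_n/n^2 .
\end{align*}

Suppose now that $u_n<v_n$. Then $\nu_n(W_n)=\nu_n(V_n)\le\#A_{u_n}\cdot\nu_n(a_n)$. Since $s<\theta$,
\[
g_n(a_n)-e_n\le\log\#A_{u_n}-su_n\le(\theta-s+o(1))v_n=G_s(q_n)+o(v_n).
\]
This proves \eqref{e:gain}.

Since $S_k$ increases to infinity, $\sum_{k<n}S_k/k^2=o(S_{n-1})$. Sum \eqref{e:gain} and apply \eqref{e:loss} and \eqref{e:cost}. We obtain $C_s(p_n)\le P_{n-1}(s)+o(L_{n-1})$, so $d(\bp)\ge s$ by \eqref{e:slack}. Letting $s$ increase to $\dimH J$ proves \eqref{e:var}. \qed

\section{Proof of Theorem \ref{t:B}}\label{s:B}

\subsection{Upper bound}
By Proposition \ref{p:upper}, it suffices to show that $J\subset\Gamma(\beta)$. This is clear for $\beta=1$. Let $\beta>1$, and suppose that $x\in J\setminus\Gamma(\beta)$. There are $1<\beta'<\beta$ and $R$ such that $S_{n+1}\le\max\{\beta'S_n,Rn\}$ for large $n$. The sequence $\widehat S_n=\max\{S_n,Rn\}$ then satisfies $\widehat S_{n+1}\le\beta'\widehat S_n$ for large $n$. Also, $\widehat S_n/\psi(n)$ has the same lower and upper limits as $S_n/\psi(n)$.

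In the first case of \eqref{e:table}, $\psi(n)=O(\widehat S_n)=O((\beta')^n)$ along a subsequence, so $b_\psi\le\beta'$. In the second case this estimate holds for all $n$, so $B_\psi\le\beta'$. In the third case, uniformly in $k\ge1$,
\[
\alpha\psi(n+k)\le(1+o(1))\widehat S_{n+k}\le(1+o(1))(\beta')^k\alpha'\psi(n),
\]
so $\beta_\psi(\alpha'/\alpha)\le\beta'$. Each conclusion contradicts $\beta'<\beta$.

\subsection{Sharpness}
Take $v_n$ and $q_n$ from Lemma \ref{l:slow}, applied to any scaling function. For $\beta=1$, the function $\psi(n)=\sum_{k\le n}v_k$ has $\beta_\psi=1$ and $F_\psi(1)\ge d(\mathbf q)\ge\theta$.

Let $1<\beta<\infty$ and $0<s<\Phi_\hh(\beta)$. Choose $\eta>\hh(s)$ with $(\beta-1)\eta<\theta-s$. There are arbitrarily large $u$ with
\[
\cont\Big(\bigcup_{i\in A_u}I_i\Big)\ge e^{-\eta u},
\]
since otherwise summing over the levels would give $\hh(s)\ge\eta$. For such $u$, Frostman's lemma provides a probability vector $r_u$ on $A_u$ with $C_s(r_u)\le\eta u+O(1)$. Taking $U=I_i$ in the definition of the cost shows that $G_s(r_u)\ge-C_s(r_u)-1$.

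We let $p_n=q_n$, except at times $n_j+1$ defined inductively as follows. Choose a level $u_j$ as above, so large that $u_j\ge jL_{n_{j-1}+1}$. Let $n_j>n_{j-1}+1$ be the first time with $L_{n_j}\ge u_j/(\beta-1)$, and put $p_{n_j+1}=r_{u_j}$.

Since $v_n=o(n)$, we have $L_{n_j}\sim u_j/(\beta-1)$. The steps up to $n_{j-1}+1$ contribute at least $-L_{n_{j-1}+1}=-o(u_j)$ to the gain. Hence, for large $j$,
\[
P_{n_j}(s)\ge(\theta-s-o(1))\frac{u_j}{\beta-1}\ge C_s(r_{u_j})+1 .
\]
It follows that $P_n(s)\ge0$ for all large $n$. All other steps have cost $o(n)$, so $d(\bp)\ge s$ by \eqref{e:slack}. The function $\psi(n)=L_n$ has $\beta_\psi=\beta$, and $E(\bp)\subset J_\psi(1)$. This completes the proof of (i).

\subsection{Lower bound}
Condition \eqref{e:compat} is necessary because $S_n$ is increasing. For the remaining assertions it suffices to treat $J=J_\psi(\alpha,\alpha')$, because every set in \eqref{e:table} contains such a set with the same growth exponent. The two envelopes in the next proof come from \cite{LR16,FSW,FMWZ}. We switch between them.

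\begin{lemma}\label{l:phi}
Let $\beta$ be the growth exponent of $J_\psi(\alpha,\alpha')$, and assume \eqref{e:compat} in the third case of \eqref{e:table}. There is a nondecreasing $\varphi:\N\to\mathbb R_{>0}$ such that $\varphi/\psi$ has lower limit $\alpha$ and upper limit $\alpha'$. If $\beta<\beta'<\infty$, then $\varphi$ can be chosen with $\varphi(n+1)\le\beta'\varphi(n)$ for large $n$.
\end{lemma}

\begin{proof}
Choose $\sigma\in(\beta,\beta')$, or $\sigma=\infty$ if $\beta=\infty$. Put $\omega(n,m)=\sigma^{-\max\{m-n,0\}}$, with $\infty^0=1$. Note that $\omega(n,m)\omega(m,j)\le\omega(n,j)$. For $\alpha,\alpha'\in(0,\infty)$, define
\[
\varphi_-(n)=\alpha\sup_m\omega(n,m)\psi(m),\qquad\varphi_+(n)=\alpha'\inf_m\frac{\psi(m)}{\omega(m,n)} .
\]
If $\alpha=0$, take $\varphi_-(n)=n$ instead. If $\alpha$ or $\alpha'$ is infinite, define the corresponding envelope from $m\psi(m)$ with factor $1$. This changes neither $b_\psi$ nor $B_\psi$. Both envelopes are nondecreasing, and their successive ratios are at most $\sigma$ for large $n$. We claim that
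\begin{equation}\label{e:env}
\liminf\frac{\varphi_-}\psi=\alpha,\qquad\limsup\frac{\varphi_+}\psi=\alpha',\qquad\limsup\frac{\varphi_-}\psi\le\alpha' .
\end{equation}

Let $0<\alpha<\infty$. Since $\sigma>B_\psi$ or $\sigma=\infty$, the supremum is attained at some $m=m(n)$. As $\psi(m(n))\ge\psi(n)$, we have $m(n)\to\infty$. At such an index,
\[
\omega(n,m)\varphi_-(m)\le\varphi_-(n)=\alpha\,\omega(n,m)\psi(m).
\]
So $\varphi_-\ge\alpha\psi$, with equality infinitely often.

Let $\alpha'<\infty$. The infimum is attained because $\psi\to\infty$. In the same way as above, $\varphi_+\le\alpha'\psi$, with equality at each minimizing index. These indices are unbounded. This is clear for $\sigma=\infty$. For $\sigma<\infty$, bounded indices would give $\psi(n)\ge K^{-1}\sigma^n$, contradicting $\sigma>b_\psi$.

This proves the first two relations in \eqref{e:env}. The cases of infinite $\alpha$ or $\alpha'$ follow by applying the same argument to $m\psi(m)$. The third relation needs proof only when $0<\alpha\le\alpha'<\infty$. There we use \eqref{e:compat} if $m(n)\le n$, and $\sigma>\beta_\psi(\alpha'/\alpha)$ if $m(n)>n$.

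Now build a nondecreasing positive sequence $\zeta$ by alternating two phases. In the first, keep $\zeta$ constant until $\zeta\le\varphi_-$ at an index from a subsequence realizing the first limit in \eqref{e:env}. In the second, let $\zeta$ grow with ratio $\beta'$ until $\zeta\ge\varphi_+$ at an index from a subsequence realizing the second limit. If $\beta=\infty$, any growth is allowed in this phase. Each phase ends, because $\varphi_-\to\infty$ and $\beta'>\sigma$. Then $\varphi=\max\{\varphi_-,\min\{\zeta,\varphi_+\}\}$ has the required properties.
\end{proof}

Let $T$ be regular. The levels in $D_k$ are $(1+o(1))z_k$, and $2^k=e^{\theta z_k}$. Therefore
\begin{equation}\label{e:Q}
G_s(Q_k)=(\theta-s+o(1))z_k,\qquad Q_k(U)\le\min\{1,|U|e^{(1-\theta+o(1))z_k}\}.
\end{equation}
Since $\min\{1,y\}\le y^s$, we get $\cc(s)\le(1-\theta)s$. Hence $\Phi_\cc(\beta)\ge1/((\gamma-1)\beta+1)$.

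Take $\varphi$ from Lemma \ref{l:phi}, with $\varphi(0)=0$, and $v_n$ from Lemma \ref{l:slow}. Put
\[
\Delta_n=\varphi(n)-\varphi(n-1)+v_n,\qquad k_n=\lceil\Delta_n/(\gamma\log2)\rceil,\qquad p_n=Q_{k_n}.
\]
Then $L_n\sim M_n\sim\varphi(n)+\sum_{k\le n}v_k$. So $E(\bp)\subset J$, and $J$ is nonempty.

If $\beta<\infty$ and $0<s<\Phi_\cc(\beta)$, choose $\beta'>\beta$ in Lemma \ref{l:phi} with $(\beta'-1)\cc(s)<\theta-s$. Then $\Delta_{n+1}\le(\beta'-1+o(1))L_n$, and so
\[
C_s(p_{n+1})\le\big((\beta'-1)\cc(s)+o(1)\big)L_n,\qquad P_n(s)=(\theta-s+o(1))L_n .
\]
Thus $d(\bp)\ge s$, and Proposition \ref{p:lower} proves (ii). \qed

\begin{remark}\label{r:bounded}
If $s<\theta$ and $\sup_kC_s(Q_k)<\infty$, the last step needs no bound on $\Delta_{n+1}$. Then every nonempty $J$ in \eqref{e:table} has dimension at least $s$, even when $\beta=\infty$.
\end{remark}

\section{Proof of Theorem \ref{t:C}}\label{s:C}

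\subsection{Sufficiency}
Assume (b). For $s>0$, the union of the intervals in $D_k$ has $s$-dimensional content at most
\[
2^{-ks(\gamma-1)+o(k)}=e^{-((1-\theta)s-o(1))z_k}.
\]
Summing over $k$ gives $\hh(s)\ge(1-\theta)s$. Hence $\Phi_\hh(\beta)\le1/((\gamma-1)\beta+1)$ for $1\le\beta\le\infty$. Theorem \ref{t:B} now gives (a) and the last assertion of Theorem \ref{t:C}.

\subsection{Necessity}
Assume (a). By Theorem \ref{t:B}(i), $\Phi_\hh(\beta)=1/((\gamma-1)\beta+1)$ for $1\le\beta<\infty$. Taking $\beta=1$ gives $\theta=1/\gamma$. We claim that
\begin{equation}\label{e:hlow}
\hh(s)\ge(1-\theta)s\qquad(0<s<\theta).
\end{equation}
Otherwise, define $\beta$ by $s=1/((\gamma-1)\beta+1)$. Then $(\beta-1)\hh(s)<\theta-s$. For $\beta'$ slightly larger than $\beta$ we get $\Phi_\hh(\beta')\ge s>1/((\gamma-1)\beta'+1)$, a contradiction.

\medskip\noindent\textbf{Decay of the lengths.}
Let $\mathcal N(u)=\#\{i:\ell_i\le u\}$. The upper limit of $u^{-1}\log\mathcal N(u)$ is $\theta$. Suppose that the lower limit is smaller. Then $\mathcal N(u_j)\le e^{\theta'u_j}$ for some $\theta'<\theta$ and some sequence $u_j\to\infty$, which we may take as sparse as we wish.

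Fix an integer $R\ge2$ and put $y_j=(1-1/R)u_j$. Define $\psi$ by $\psi(0)=0$ and $\psi(n)-\psi(n-1)=n$, with the following exceptions. After the first time $n_j$ with $\psi(n_j)\ge Ry_j$, the next $R^2$ increments equal $y_j$. Then $\psi$ is an increasing scaling function with
\[
\psi(n_j)\sim Ry_j,\qquad n_j=o(y_j),\qquad\beta_\psi=1+1/R .
\]

Let $x\in J_\psi(1)$. As $j\to\infty$, we have $S_{n_j}(x)\sim Ry_j$. Each of the next $R^2$ digits has level $(1+o(1))y_j$, which is at most $u_j$ for large $j$. For any $t>\theta$,
\[
\#\{w\in\N^n:S_w\le L\}\le e^{tL}\Big(\sum_ie^{-t\ell_i}\Big)^n .
\]
So for each $\eps>0$ there are families of cylinders of order $n_j+R^2$ with the following properties. For large $j$, the $j$-th family has at most $\exp((\theta+\eps)Ry_j+\theta'R^2u_j)$ members, each of length at most $\exp(-(1-\eps)(R+R^2)y_j)$. Every $x\in J_\psi(1)$ is covered by the $j$-th family for all large $j$. It follows that
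\[
F_\psi(1)\le\frac{\theta+\theta'R^2/(R-1)}{1+R}.
\]
As $R\to\infty$ this bound tends to $\theta'$, while the value given by (a) tends to $\theta$. This is a contradiction.

Hence $\log\mathcal N(u)\sim\theta u$. Label the intervals by nonincreasing length. Then $\mathcal N(\ell_n-1)<n\le\mathcal N(\ell_n)$, which gives \eqref{e:reg}.

\medskip\noindent\textbf{Clustering.}
Fix $0<s<\theta$. By \eqref{e:reg} and \eqref{e:hlow}, the set $\bigcup_{N\le n<2N}I_n$ has a cover by open intervals $U$ with
\[
\sum|U|^s\le N^{-s(\gamma-1)+o(1)} .
\]
Replace these intervals by the connected components of their union. This does not increase the sum, since $s\le1$. Keep only the components that contain some $I_n$ with $N\le n<2N$.

Each remaining component has length at least $N^{-\gamma-o(1)}$, so there are at most $N^{s+o(1)}$ of them. Each also has length at most $N^{1-\gamma+o(1)}$. Thus $N^{s+o(1)}$ intervals of length $N^{1-\gamma}$ suffice. Since $s>0$ is arbitrary, (b) follows. \qed

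\section{Proof of Theorem \ref{t:D}}\label{s:D}

\subsection{Upper semicontinuity}
Let $\alpha_j\to\alpha\in(0,\infty)$, and suppose that $F_\psi(\alpha_j)>s>0$ for all $j$. By Theorem \ref{t:A}, there are sequences $\bp^j$ whose sums $L^j_n$, $M^j_n$ and $P^j_n=P^j_n(s)$ satisfy
\[
L_n^j\sim M_n^j\sim\alpha_j\psi(n),\qquad0\le C_s(p^j_{n+1})\le P^j_n\le M_n^j\quad\text{for large }n .
\]
The last inequality holds because $G_s(p)\le\log\#\operatorname{supp}p$, which is at most the largest level in the support.

By a diagonal argument, there is an infinite set of times along which $P^j_n/\psi(n)$ converges, for each $j$, to some $\xi_j\in[0,\alpha_j]$. After passing to a subsequence in $j$, we may assume that $\xi_j$ converges. Choose times $n_1<n_2<\cdots$ in this set with $\psi(n_{j+1})\ge2\psi(n_j)$. Take $n_j$ so large that, for $i\in\{j-1,j\}$ and all $n\ge n_j$,
\[
C_s(p^i_{n+1})\le P^i_n,\qquad\Big|\frac{L^i_n}{\psi(n)}-\alpha_i\Big|+\Big|\frac{M^i_n}{\psi(n)}-\alpha_i\Big|+\Big|\frac{P^i_{n_j}}{\psi(n_j)}-\xi_i\Big|<\frac1j .
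\]
Put $p_n=p^j_n$ for $n_j<n\le n_{j+1}$, and $p_n=p^1_n$ for $n\le n_1$.

At time $n_j$, each of the three sums for $\bp^{j-1}$ differs from the corresponding sum for $\bp^j$ by $o(\psi(n_j))$. The numbers $\psi(n_j)$ grow geometrically. So for $n_j\le n\le n_{j+1}$, the three sums for $\bp$ differ from those for $\bp^j$ by $o(\psi(n_j))$. This error is $o(\psi(n))$, because $\psi$ is asymptotic to the increasing sequence $L^1_n/\alpha_1$. Therefore
\[
L_n\sim M_n\sim\alpha\psi(n),\qquad C_s(p_{n+1})\le P_n(s)+o(L_n).
\]
By \eqref{e:slack} and Theorem \ref{t:A}, $F_\psi(\alpha)\ge s$. This proves (i).

\subsection{Realization}
Let $\psi(n)=\beta^n$. The conditions in (ii) are necessary. Semicontinuity is part (i), and the bounds follow from Theorem \ref{t:B}. Periodicity follows from $J_\psi(\alpha)=\bigcup_if_i(J_\psi(\beta\alpha))$, since each $f_i$ is bi-Lipschitz.

Conversely, let $F$ satisfy these conditions. With $\theta=1/\gamma$, write
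\[
F(\alpha)=\frac\theta{1+(\beta-1)\kappa(\alpha)} .
\]
Then $\kappa$ is lower semicontinuous, takes values in $[0,1-\theta]$, and satisfies $\kappa(\beta\alpha)=\kappa(\alpha)$. Put
\[
\kappa_k=\min\{\kappa(\alpha):z_k\le(\beta-1)\alpha\le z_{k+1}\}.
\]

\medskip\noindent\textbf{Construction.}
We spread blocks of intervals evenly, as in \cite[Section 5]{JR}, but vary the amount of spreading from block to block. Let $Y_k=(\frac1{k+1},\frac1k)$. Choose $c>0$ such that $c2^{k-1-\gamma k}\le|Y_k|$ for all $k$, and put
\[
y_k=\max\{c2^{k-1-\gamma k},\ |Y_k|e^{-\kappa_kz_k}\}.
\]
Then $\log(1/y_k)=(\kappa_k+o(1))z_k$. Divide a subinterval of $Y_k$ of length $y_k$ into $2^{k-1}$ equal parts. Going from right to left, place in each part one interval $I_n$, $n\in D_k$, of length $c2^{-\gamma k}$. Let $T$ be affine and full on each $I_n$. This map satisfies (P).

\medskip\noindent\textbf{Lower bound.}
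We have $Q_k(U)\le\min\{1,|U|/y_k\}+2^{2-k}$, and $Q_k(U)=0$ unless $|U|\ge c2^{-\gamma k}$. For $s\le\theta$ this gives $Q_k(U)\le K(|U|/y_k)^s$. Hence
\[
C_s(Q_k)\le(s\kappa_k+o(1))z_k .
\]
Fix $\alpha$. For large $n$, let $p_n=Q_k$, where $k$ is determined by $z_k\le(\beta-1)\alpha\beta^{n-1}<z_{k+1}$. For this $k$ we have $\kappa_k\le\kappa(\alpha\beta^{n-1})=\kappa(\alpha)$. Then $L_n\sim M_n\sim\alpha\beta^n$ and, by \eqref{e:Q},
\[
P_n(s)=(\theta-s+o(1))L_n,\qquad C_s(p_{n+1})\le\big(s(\beta-1)\kappa(\alpha)+o(1)\big)L_n .
\]
Thus $F_\psi(\alpha)\ge d(\bp)\ge F(\alpha)$.

\medskip\noindent\textbf{Upper bound.}
Since $F_\psi(\alpha)\le\theta$, we may assume that $\kappa(\alpha)>0$. Fix $0<\kappa'<\kappa(\alpha)$. If $x\in J_\psi(\alpha)$ and $a_n(x)\in D_k$, then $z_k\sim(\beta-1)\alpha\beta^{n-1}$ as $n\to\infty$. By periodicity and lower semicontinuity of $\kappa$, we have $\kappa_k>\kappa'$ for all large $n$.

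Let $\widetilde T$ be the restriction of $T$ to the blocks with $\kappa_k>\kappa'$. It is a full-branch map with convergence exponent at most $\theta$. Its $k$-th block lies in an interval of length $y_k$, so its function $\hh$ satisfies $\hh(s)\ge s\kappa'$.

Every $x\in J_\psi(\alpha)$ has $S_{n+1}/S_n\to\beta$. Hence some iterate of $x$ belongs to the set $\Gamma(\beta)$ of $\widetilde T$. So $J_\psi(\alpha)$ is covered by countably many affine copies of that set. Proposition \ref{p:upper} gives
\[
F_\psi(\alpha)\le\frac\theta{1+(\beta-1)\kappa'} .
\]
Letting $\kappa'$ increase to $\kappa(\alpha)$ yields $F_\psi(\alpha)\le F(\alpha)$. \qed

\end{document}
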